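\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Eigenvalue estimates on buildings and symmetric spaces]
{Sharp eigenvalue estimates for Schr\"odinger operators on buildings
and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lieb--Thirring inequalities with optimal constants on
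buildings and on homogeneous spaces of non-positive curvature. For
moments of order $\gamma\geq1$ the best constant on a locally finite
Euclidean building equals the one in $\R^d$, whatever the branching.
For $\gamma\geq3/2$ the semi-classical constant is optimal on hyperbolic
buildings and on all simply connected solvable Lie groups, in
particular on all symmetric spaces of non-compact type. On these groups
the eigenvalues may be measured from the bottom of the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Lieb and Thirring \cite{LT} bounded the negative eigenvalues of a
Schr\"odinger operator in $L_2(\R^d)$ by
\begin{equation}\label{eq:lt}
\tr(-\Delta-V)_-^\gamma\leq L_{\gamma,d}\int_{\R^d}V_+^{\gamma+\frac d2}\,dx .
\end{equation}
We write $x_\pm=\max\{\pm x,0\}$ and reserve $L_{\gamma,d}$ for the best
constant. It is never smaller than the semi-classical one,
\[
L^\cl_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)} .
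\]
The two agree for $\gamma\geq3/2$, by \cite{LT,AL} if $d=1$ and by Laptev
and Weidl \cite{LW} in general. Recently $L_{\gamma,1}$ has been found
for $\gamma=1$ \cite{RS} and for all $1/2<\gamma<3/2$ \cite{O}, and the
semi-classical constant has been shown to be optimal for $\gamma\geq1$
in all sufficiently high dimensions \cite{CDL}.

We ask to what extent these sharp results depend on the space being
flat. Ekholm, Frank and Kova\v r\'{\i}k \cite{EFK} proved \eqref{eq:lt},
with $d=1$, on rooted metric trees. They cut the tree into half-lines,
which gives a constant independent of the tree but costs a factor of
two. On trees without Neumann endpoints Demirel and Harrell \cite{DH}
obtained the semi-classical constant for $\gamma\geq2$, and Demirel-Frank
\cite{DF} showed that a star with an even number of edges has the same
constants as the line. Trees are the one-dimensional simply connected
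spaces of non-positive curvature, so it is natural to look for similar
statements in higher dimensions. Inequalities with non-optimal constants
follow from heat kernel bounds, see \cite{LS}. The closest sharp result
that we know is due to Ilyin, Laptev and Weinmann \cite{ILW}, who carried
the method of \cite{LW} over to real hyperbolic space.

We treat the two principal families of non-positively curved spaces.
The first consists of \emph{buildings}, which are the higher-dimensional
analogs of trees. We show that for $\gamma\geq1$ branching has no effect
on the optimal constant: on every locally finite Euclidean building of
dimension $d$ it equals $L_{\gamma,d}$. This is true also where the value
of $L_{\gamma,d}$ is unknown. No symmetry is required of the building or
of the potential.

The second family consists of the \emph{symmetric spaces of non-compact
type} and, more generally, of all simply connected homogeneous manifolds
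of non-positive curvature. Here we obtain the semi-classical constant
for $\gamma\geq3/2$, even after the bottom of the spectrum has been
subtracted from the Laplacian. For symmetric spaces of large rank this
extends to $\gamma\geq1$. We also treat hyperbolic buildings, products of
all these spaces, and surfaces of pinched negative curvature.

The proof for buildings does not cut the space. We cover it instead by
overlapping copies of $\R^d$, with positive weights that add up to one
almost everywhere, and apply a convexity argument going back to Berezin
\cite{B}. Averaging over auxiliary choices on a tree appears in
\cite{DH}, and our weights are modelled on the uniform measures on
spaces of flats in \cite{BCL}. The proof for manifolds is based on the
lifting argument of \cite{LW}, as is the one in \cite{ILW}. The additional
observation is that the leaves of the foliation need not be flat. It is
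enough that they belong to a class of spaces over which one can argue by
induction.

Our results fall short of the general problem. We do not prove the sharp
inequality on an arbitrary Cartan--Hadamard manifold, and our argument for
buildings does not reach $\gamma<1$. The Euclidean constants are used as
an input, and we determine no new value of $L_{\gamma,d}$.

\section{Main results and discussions}

\subsection{Preliminaries}\label{sec:prelim}

On each space $X$ below, $-\Delta$ is the operator defined by the closure
of the form $\int_X|\nabla u|^2dx$ on compactly supported Lipschitz
functions. On a manifold one may equally use $C_0^\infty(X)$. For a
quadratic form $h$ we put
\begin{equation}\label{eq:minmax}
\tr h_-^\gamma:=\sup_E\ \tr\,(h|_E)_-^\gamma ,
\end{equation}
where $E$ runs through the finite-dimensional subspaces of its domain.
For $\gamma=0$ the right side counts negative eigenvalues. By the
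min-max principle, \eqref{eq:minmax} is the usual trace for the associated
operator, and $E$ may be taken in a form core. It follows that in all
proofs we may assume $V$ to be non-negative and bounded. Indeed, we can
replace $V$ by $V_+$, and for fixed $E$ we can pass to the limit from
$\min\{V,n\}$.

By a \emph{solvable group} $S$ we mean a connected, simply connected,
solvable Lie group with a left-invariant Riemannian metric. Its Lie
algebra $\fs$ carries a scalar product and the linear form
$\tau(Z)=\tr\ad Z$. We set
\[
\lambda_S:=\tfrac14|\tau|^2 .
\]
This is the bottom of the spectrum of $-\Delta$, see Remark
\ref{rem:bottom}. Every simply connected homogeneous manifold of
non-positive sectional curvature is isometric to a solvable group
\cite{He}. For $\R^d$ one has $\lambda_S=0$, and for the hyperbolic space
$\HH^d$ of curvature $-1$ one has $\lambda_S=(d-1)^2/4$.

For buildings we refer to \cite{AB} and \cite[Ch.~18]{D}. Let $M$ be
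$\R^d$ or $\HH^d$, and let $W$ be a discrete group generated by the
reflections in the finitely many faces of its fundamental polyhedron
$C\subset M$. Let $\Ch$ be the set of chambers of a building of type $W$.
We assume that it is \emph{locally finite}, i.e., that each panel
consists of finitely many chambers. This number is at least two and may
vary from panel to panel. Gluing one copy of $C$ for each element of
$\Ch$, as prescribed by the panels, gives a space $X$. We call it a
\emph{Euclidean} or a \emph{hyperbolic building} of dimension $d$, and
give it the Riemannian measure on each chamber. A compact set meets only
finitely many chambers. Each apartment is a union of chambers isometric
to $M$. The Euclidean buildings of dimension one with compact chambers
are the equilateral metric trees without endpoints, and on them $-\Delta$
is the Kirchhoff Laplacian.

\subsection{Eigenvalue estimates on buildings and symmetric spaces}

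We start with the spaces that are closest to trees.

\begin{theorem}[\textbf{LT bounds for Euclidean buildings}]\label{building}
Let $X$ be a Euclidean building of dimension $d$ and let $\gamma\geq1$.
Then
\begin{equation}\label{eq:building}
\tr(-\Delta-V)_-^\gamma\leq L_{\gamma,d}\int_XV_+^{\gamma+\frac d2}\,dx
\end{equation}
for all $V$, and the constant $L_{\gamma,d}$ is optimal on $X$. Moreover,
for every open set $\Omega\subset X$ of finite measure and every
$\Lambda>0$ the Dirichlet Laplacian satisfies
\begin{equation}\label{eq:bly}
\tr(-\Delta_\Omega-\Lambda)_-^\gamma
\leq L^\cl_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+\frac d2}.
\end{equation}
\end{theorem}

Thus the optimal constant on $X$ is semi-classical if $\gamma\geq3/2$,
and also if $\gamma\geq1$ and $d$ is sufficiently large.

To state the result for manifolds, let $R_{\gamma,r}$ be the smallest
number such that
\begin{equation}\label{eq:matrix}
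\tr(-\Delta\otimes1-Q)_-^\gamma\leq
R_{\gamma,r}\,L^\cl_{\gamma,r}\int_{\R^r}\tr Q(t)_+^{\gamma+\frac r2}\,dt
\end{equation}
for all Hermitian matrix functions $Q$ of any size. The values that we
need are listed in Subsection \ref{sec:matrix}.

\begin{theorem}[\textbf{LT bounds for solvable groups}]\label{solvable}
Let $S$ be a solvable group of dimension $d$.
\begin{enumerate}
\item If $\gamma\geq3/2$, then for all $V$
\begin{equation}\label{eq:solvable}
\tr(-\Delta-\lambda_S-V)_-^\gamma\leq
L^\cl_{\gamma,d}\int_SV_+^{\gamma+\frac d2}\,dx .
\end{equation}
\item Assume that $\fs$ is the orthogonal sum of an abelian subalgebra
$\fa$ of dimension $r\geq1$ and an ideal $\fn$. If $\gamma\geq0$ and
$\gamma+r/2\geq3/2$, then \eqref{eq:solvable} holds with the right side
multiplied by $R_{\gamma,r}$. A decomposition with $r=1$ always exists.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{symmetric}
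Let $X$ be a symmetric space of non-compact type, of dimension $d$ and
rank $r$, and let $\lambda_0$ be the bottom of the spectrum of $-\Delta$.
Then
\[
\tr(-\Delta-\lambda_0-V)_-^\gamma\leq
R\,L^\cl_{\gamma,d}\int_XV_+^{\gamma+\frac d2}\,dx
\]
holds with $R=1$ if $\gamma\geq3/2$, and with $R=2/\sqrt3$ if $\gamma\geq1$.
There is an absolute constant $r_0$ such that it holds with $R=1$ if
$\gamma\geq1$ and $r\geq r_0$. If $r\geq3$, it holds for $\gamma=0$ with
the absolute constant $R=R_{0,3}$.
\end{corollary}

The methods behind these two theorems can be combined. The next result
covers, for instance, the products of symmetric spaces and Bruhat--Tits
buildings on which $S$-arithmetic groups act.

\begin{theorem}[\textbf{LT bounds for products}]\label{product}
Let $X=S\times X_1\times\cdots\times X_k$ have dimension $d$, where $S$ is
a solvable group, possibly trivial, and each $X_j$ is a Euclidean or
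hyperbolic building of dimension $d_j$. Put
\[
\lambda:=\lambda_S+\sum_{X_j\ \text{\rm hyperbolic}}\frac{(d_j-1)^2}4 .
\]
Then for $\gamma\geq3/2$ and all $V$
\begin{equation}\label{eq:product}
\tr(-\Delta-\lambda-V)_-^\gamma\leq
L^\cl_{\gamma,d}\int_XV_+^{\gamma+\frac d2}\,dx .
\end{equation}
For $1\leq\gamma<3/2$ this holds with an additional factor $2/\sqrt3$.
\end{theorem}

In dimension two we can do without homogeneity.

\begin{theorem}[\textbf{LT bounds for pinched surfaces}]\label{surface}
Let $X$ be a smooth, complete, simply connected surface whose curvature
satisfies $-b^2\leq K\leq-a^2$, where $0\leq a\leq b$ and $b>0$. Then
\eqref{eq:product} holds for $\gamma\geq3/2$, with $d=2$ and
$\lambda=(2a^2-b^2)/4$. In particular, if $b^2\leq2a^2$, then
\eqref{eq:lt} holds on $X$ with the constant $L^\cl_{\gamma,2}$.
\end{theorem}

\subsection{Discussion}

\begin{remark}[\textbf{Strong coupling limit}]
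The constant $L^\cl_{\gamma,d}$ cannot be lowered in any of these
results. To see this, take a smooth $V$ supported in a small ball inside
a chamber or a coordinate patch and impose Dirichlet conditions on the
boundary of the ball. Then apply Weyl's asymptotic formula to $\alpha V$
as $\alpha\to\infty$.
\end{remark}

\begin{remark}[\textbf{The bottom of the spectrum}]\label{rem:bottom}
Taking $V=0$ in \eqref{eq:solvable} gives $-\Delta\geq\lambda_S$. No larger
number can be subtracted. If $\tau=0$, then $S$ is unimodular and
amenable, and smoothed indicator functions of F\o lner sets have Rayleigh
quotients tending to zero. If $\tau\neq0$, take $\fn=\ker\tau$ and insert
$v=\varphi(t)\chi(n)$ in \eqref{eq:split} below. The group $N$ is
unimodular and amenable, so for fixed $\varphi$ the term containing
$\nabla_nv$ can be made arbitrarily small. One then lets $\varphi$ spread
out.
\end{remark}

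\begin{remark}[\textbf{Comparison with trees}]
The trees in \cite{EFK} have a root with a Neumann condition, and the
half-line shows that such an endpoint doubles the constant. On
homogeneous trees \cite{EFK} also estimates eigenvalues below the bottom
of the spectrum. In contrast to Theorem \ref{solvable}, no positive shift
$\lambda$ is compatible with the constant $L^\cl_{3/2,1}=3/16$ on a tree.
Indeed, place $V=2\kappa^2\cosh^{-2}(\kappa x)$ at the middle of an edge
and truncate it to that edge. Then $\frac3{16}\int V^2\leq\kappa^3$, while
$-\Delta-\lambda-V$ has an eigenvalue at or below
$-\kappa^2-\lambda+o(1)$ as $\kappa\to\infty$.
\end{remark}

\subsection{Schr\"odinger operators with matrix potentials}
\label{sec:matrix}

We use the following facts about \eqref{eq:matrix}.
\begin{itemize}
\item $R_{\gamma,r}=1$ for $\gamma\geq3/2$ and all $r$, see \cite{LW}.
\item $R_{1,1}=2/\sqrt3$, see \cite{RS}.
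\item $R_{1,r}=1$ for all sufficiently large $r$, see \cite{CDL}.
\item $R_{0,r}<\infty$ for $r\geq3$, see \cite{Hu}.
\item $R_{\gamma,r}$ is non-increasing in $\gamma$, by the argument of
\cite{AL}.
\end{itemize}
The statements for $\gamma\geq3/2$ rely on the first of these only. All of
them enter through the following form of the Laptev--Weidl argument.

\begin{proposition}\label{lifting}
Let $U\subset\R^r$ be open and let $N$ be a manifold with a smooth
positive measure. For $t\in U$ let $h_t$ be a first order differential
quadratic form on $C_0^\infty(N)\subset L_2(N)$, whose coefficients are
measurable and locally bounded on $U\times N$. Define
\[
h[v]=\int_U\big(\|\nabla_tv(t,\cdot)\|^2+h_t[v(t,\cdot)]\big)\,dt,
\qquad v\in C_0^\infty(U\times N).
\]
If $R_{\gamma,r}<\infty$, then
\[
\tr h_-^\gamma\leq R_{\gamma,r}\,L^\cl_{\gamma,r}
\int_U\tr\,(h_t)_-^{\gamma+\frac r2}\,dt .
\]
\end{proposition}

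\subsection{Outline of the paper}

Section \ref{sec:manifolds} contains the proofs of Proposition
\ref{lifting} and of the results on manifolds. In Section
\ref{sec:cover}, which is combinatorial, we construct the weighted
covering by apartments. Theorems \ref{building} and \ref{product} are
deduced from it in Section \ref{sec:buildings}.

\section{Eigenvalue estimates on manifolds}\label{sec:manifolds}

\subsection{Proof of Proposition \ref{lifting}}

Every function in $C_0^\infty(U\times N)$ is a $C^1$-limit of finite sums
of products $\varphi(t)\chi(n)$ with supports in a fixed compact set. So
in \eqref{eq:minmax} it suffices to consider subspaces
$E\subset C_0^\infty(U)\otimes G$, where $G\subset C_0^\infty(N)$ has
finite dimension. Let $U'\subset U$ be a compact set containing the
$t$-supports of the functions in $E$. For $t\in U'$ let $Q(t)$ be the
Hermitian operator in $G$ with form $-h_t|_G$, and put $Q(t)=0$ otherwise.
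On $E$ the form $h$ coincides with that of $-\Delta\otimes1-Q$ in
$L_2(\R^r,G)$. By the min-max principle,
\[
\tr(h|_E)_-^\gamma\leq\tr(-\Delta\otimes1-Q)_-^\gamma,
\qquad
\tr Q(t)_+^{\gamma+\frac r2}\leq\tr\,(h_t)_-^{\gamma+\frac r2}
\quad(t\in U).
\]
The assertion now follows from \eqref{eq:matrix}. \qed

\subsection{Proof of Theorem \ref{solvable} and Corollary \ref{symmetric}}

Since $\fs$ is solvable, $[\fs,\fs]\neq\fs$. Any hyperplane $\fn$
containing $[\fs,\fs]$ is an ideal, and the line $\fa=\fn^\perp$ is an
abelian subalgebra. This is the decomposition with $r=1$.

We argue by induction on $d$. In dimension zero we read
\eqref{eq:solvable} as an identity, with $L^\cl_{\gamma,0}=1$. Assume that
Part (1) holds for all solvable groups of dimension less than $d$. We
shall prove Part (2) in dimension $d$. Part (1) then follows by taking
$r=1$, because $R_{\gamma,1}=1$ for $\gamma\geq3/2$.

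Let $N$ be the simply connected group with Lie algebra $\fn$. Since $S$ is
simply connected, it is the semi-direct product of $N$ and $\fa$. Thus
$(t,n)\mapsto s=n\exp t$ is a diffeomorphism from $\fa\times N$ onto $S$.
As $\fa$ is abelian,
\[
s^{-1}ds=dt+e^{-\ad t}(n^{-1}dn).
\]
The two terms lie in the orthogonal spaces $\fa$ and $\fn$. Hence the
metric of $S$ is $|dt|^2+g_t$, where $g_t$ is the left-invariant metric on
$N$ given by $g_t(Z,Z)=|e^{-\ad t}Z|^2$. Since $\ad t$ vanishes on $\fa$,
its trace on $\fn$ is $\tau(t)$. The volume element of $g_t$ is therefore
$e^{-\tau(t)}dn$, where $dn$ is that of $g_0$.

Let $\tau_\fa$ and $\tau_\fn$ be the restrictions of $\tau$. For $Z\in\fn$
the map $\ad Z$ sends $\fs$ into $\fn$, so its traces on $\fs$ and on $\fn$
agree. Moreover, $\tau$ is invariant under the automorphisms $e^{\ad t}$.
It follows that the number attached to the solvable group $(N,g_t)$ is
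$\lambda_N=|\tau_\fn|^2/4$ for every $t$, and that
\[
\lambda_S=\tfrac14|\tau_\fa|^2+\lambda_N .
\]

For $u\in C_0^\infty(S)$ put $v=e^{-\tau(t)/2}u$. This defines a unitary
map from $L_2(S)$ onto $L_2(\fa\times N,dt\,dn)$. We have
\[
e^{-\tau(t)}|\nabla_tu|^2=|\nabla_tv|^2+\tfrac14|\tau_\fa|^2|v|^2
+\tfrac12\tau_\fa\cdot\nabla_t|v|^2 ,
\]
and the last term has integral zero. Consequently,
\begin{equation}\label{eq:split}
\begin{split}
\int_S\big(|\nabla u|^2-(\lambda_S+V)|u|^2\big)dx
&=\int_\fa\big(\|\nabla_tv\|^2+h_t[v]\big)\,dt,\\
h_t[\chi]&:=\int_N\big(|\nabla_n\chi|^2_{g_t}
-(\lambda_N+V(t,n))|\chi|^2\big)\,dn .
\end{split}
\end{equation}
Multiplying the measure by a constant does not change Rayleigh quotients.
So $h_t$ has the same eigenvalues as $-\Delta-\lambda_N-V(t,\cdot)$ on
$(N,g_t)$. Since $\gamma+r/2\geq3/2$, the induction hypothesis gives
\[
\tr\,(h_t)_-^{\gamma+\frac r2}\leq L^\cl_{\gamma+\frac r2,\,d-r}
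\int_NV(t,n)^{\gamma+\frac d2}\,e^{-\tau(t)}\,dn .
\]
Part (2) follows from Proposition \ref{lifting} and the identity
\begin{equation}\label{eq:mult}
L^\cl_{\gamma,r}\,L^\cl_{\gamma+\frac r2,\,d-r}=L^\cl_{\gamma,d}.
\end{equation}
This proves Theorem \ref{solvable}.

By the Iwasawa decomposition, a symmetric space of non-compact type and
rank $r$ is a solvable group with an orthogonal decomposition
$\fs=\fa\oplus\fn$, where $\fa$ is abelian of dimension $r$ and
$\fn=[\fs,\fs]$. The form $\tau$ vanishes on $\fn$. On $\fa$ it equals
$2\rho$, the sum of the positive roots counted with multiplicities. Hence
$\lambda_S=|\rho|^2=\lambda_0$. The orthogonal complement of any subspace
of $\fa$ contains $[\fs,\fs]$ and is therefore an ideal. So Part (2)
applies with each of the numbers $1,\dots,r$ in place of $r$. Taking $1$,
$r$ and $3$ we obtain the statements of Corollary \ref{symmetric}. \qed

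\subsection{Proof of Theorem \ref{surface}}

Let $E\subset C_0^\infty(X)$ have finite dimension, and let $B$ be a closed
ball containing the supports of its elements. Given $R>0$, choose a point
$o$ at distance greater than $R$ from $B$. In polar coordinates around $o$
the metric is $dt^2+f(t,\theta)^2d\theta^2$. We let $\theta=0$ be the ray
pointing away from the centre of $B$. This ray does not meet $B$, so
$E\subset C_0^\infty((R,\infty)\times(0,2\pi))$.

Put $\eta=\partial_tf/f$. The Jacobi equation and Sturm comparison give
\[
\partial_t\eta+\eta^2=-K,\qquad 0<\eta\leq b\coth(bt).
\]
For $v=f^{1/2}u$ an integration by parts yields
\[
\int|\partial_tu|^2f\,dt=\int\Big(|\partial_tv|^2
+\Big(\frac{\eta^2}4+\frac{\partial_t\eta}2\Big)|v|^2\Big)dt .
\]
For $t>R$ we have
\[
\frac{\eta^2}4+\frac{\partial_t\eta}2=-\frac K2-\frac{\eta^2}4
\geq\frac{a^2}2-\frac{b^2}4\coth^2(bR)=:\lambda_R .
\]
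Hence on $E$ the form of $-\Delta-\lambda_R-V$ is bounded below by the form
$h$ of Proposition \ref{lifting}, with $U=(R,\infty)$, $N=(0,2\pi)$ and
\[
h_t[\chi]=\int_0^{2\pi}\big(f^{-1}|\partial_\theta(f^{-1/2}\chi)|^2
-V|\chi|^2\big)\,d\theta .
\]
In terms of $f^{-1/2}\chi$ and the arc length $d\sigma=f\,d\theta$, this is
the form of $-d^2/d\sigma^2-V$ on an interval with Dirichlet conditions.
The inequality on the line therefore gives
\[
\tr\,(h_t)_-^{\gamma+\frac12}\leq L^\cl_{\gamma+\frac12,1}
\int_0^{2\pi}V^{\gamma+1}f\,d\theta .
\]
By Proposition \ref{lifting} and \eqref{eq:mult}, the restriction to $E$
of the form of $-\Delta-\lambda_R-V$ obeys the asserted bound. We let
$R\to\infty$ and then take the supremum over $E$. \qed

\section{Weighted coverings by apartments}\label{sec:cover}

In this section $W$ is any finitely generated Coxeter group and $\Ch$ is
any locally finite building of type $W$. We shall prove

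\begin{proposition}\label{cover}
For every finite set $F\subset\Ch$ there are finitely many apartments
$A_i$ and numbers $t_i>0$ such that
\[
\sum_{i:\,c\in A_i}t_i=1\qquad\text{for all }c\in F .
\]
\end{proposition}

For three edges meeting at a vertex of a tree, one takes a line through
each pair of edges and gives it the weight $1/2$.

Let $\delta:\Ch\times\Ch\to W$ be the Weyl distance, $\ell$ the length
function on $W$, and $\dist=\ell\circ\delta$ the gallery distance. A map
$\psi$ from a set $Y\subset W$ to $\Ch$ is an \emph{isometry} if
$\delta(\psi(v),\psi(w))=v^{-1}w$. Apartments are the images of isometries
defined on all of $W$. A subset of $W$ is \emph{convex} if it contains
every minimal gallery between two of its elements. A wall \emph{cuts} $Y$
if $Y$ has elements on both of its sides. We use the following facts from
\cite[Chs.~3 and 5]{AB}.
\begin{itemize}
\item[(B1)] Every isometry $Y\to\Ch$ extends to an isometry $W\to\Ch$.
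\item[(B2)] A minimal gallery is determined by its type and its endpoints.
\item[(B3)] The convex hull of $Y\subset W$ is the intersection of the
half-spaces containing $Y$.
\item[(B4)] For a chamber $e$ and a panel $P$ there is a unique chamber of
$P$ nearest to $e$, and all others are farther by exactly one. If $c\neq c'$
lie in a panel of type $s$ and $\ell(\delta(e,c)s)>\ell(\delta(e,c))$, then
$\delta(e,c')=\delta(e,c)s$.
\end{itemize}
By (B2), two isometries $W\to\Ch$ agree on a convex set. Together with (B1)
this shows that an isometry on $Y$ has exactly one isometric extension to
the convex hull of $Y$. By (B3), a set and its convex hull are cut by the
same walls. An element of $W$ is determined by its position relative to all
walls, so the convex hull of a finite set is finite.

\begin{lemma}\label{wall}
Two panels lying on the same wall of an apartment contain equally many
chambers.
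\end{lemma}

\begin{proof}
Let the panels $P$ and $P'$ meet the apartment in $\{c,\bar c\}$ and
$\{c',\bar c'\}$, with $c$ and $c'$ on the same side of the wall. Put
$m=\dist(c,c')$. The reflection in the wall shows that
$\dist(\bar c,\bar c')=m$, while $\dist(c,\bar c')=\dist(\bar c,c')=m+1$.
By (B4), each of $c,\bar c$ has exactly one chamber of $P'$ at distance $m$.

Now let $e\in P\setminus\{c,\bar c\}$. The chambers of $P$ nearest to $c'$
and $\bar c'$ are $c$ and $\bar c$, respectively. Hence
$\dist(e,c')=\dist(e,\bar c')=m+1$. By (B4), neither $c'$ nor $\bar c'$ is
the chamber of $P'$ nearest to $e$, and so exactly one chamber of $P'$ has
distance $m$ from $e$. The same is true with $P$ and $P'$ interchanged.
Thus being at distance $m$ defines a bijection between $P$ and $P'$.
\end{proof}

Let $Y\subset W$ be non-empty, finite and convex, and let $\psi:Y\to\Ch$
be an isometry. If a wall $H$ cuts $Y$, then $Y$ contains adjacent elements
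$v$ and $vs$ on opposite sides of $H$. Let $q(\psi,H)+1$ be the number of
chambers in the panel containing $\psi(v)$ and $\psi(vs)$. By (B1) and
Lemma \ref{wall} this number does not depend on the choice of the pair.
We define
\[
\omega(\psi):=\prod_{H\ \text{cuts}\ Y}\frac1{q(\psi,H)} .
\]

\begin{lemma}\label{consistent}
Let $Y\subset Y'$ be non-empty, finite and convex, and let $\psi:Y\to\Ch$
be an isometry. Then $\omega(\psi)=\sum\omega(\psi')$, where the sum is over
all isometries $\psi':Y'\to\Ch$ extending $\psi$.
\end{lemma}

\begin{proof}
Assume $Y\neq Y'$. Since $Y'$ is convex, there are $y\in Y$ and a generator
$s$ with $ys\in Y'\setminus Y$. Let $H$ be the wall between $y$ and $ys$. If
some $v\in Y$ were on the side of $ys$, then a minimal gallery from $y$ to
$v$ would pass through $ys$, contrary to the convexity of $Y$. So $H$ does
not cut $Y$, and $\ell(v^{-1}ys)>\ell(v^{-1}y)$ for all $v\in Y$.

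Let $P$ be the panel of type $s$ containing $\psi(y)$, and write $|P|=q+1$.
By (B4), each of the $q$ chambers $c\in P\setminus\{\psi(y)\}$ satisfies
$\delta(\psi(v),c)=v^{-1}ys$ for all $v\in Y$. Hence $\psi$ has exactly $q$
isometric extensions to $Y\cup\{ys\}$, and therefore exactly $q$ to the
convex hull $Y_1\subset Y'$ of this set. The walls cutting $Y_1$ are $H$ and
those cutting $Y$. So each extension has weight $\omega(\psi)/q$. This
proves the lemma for $Y'=Y_1$, and the general case follows by induction on
$|Y'\setminus Y|$.
\end{proof}

We can now give the

\begin{proof}[Proof of Proposition \ref{cover}]
Let $D$ be the diameter of $F$. Call $Y\subset W$ \emph{admissible} if it is
finite, convex and contains all $w$ with $\ell(w)\leq D$. For $c\in T\subset F$
and admissible $Y$ put
\[
t(T,c):=\sum\big\{\omega(\psi):\ \psi:Y\to\Ch\text{ an isometry},\
\psi(1)=c,\ \psi(Y)\cap F=T\big\}.
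\]
The sum is finite by local finiteness. If $\psi(1)=c$, then only elements of
length at most $D$ can be mapped into $F$. So the set $\psi(Y)\cap F$ does not
change when $\psi$ is extended. Any two admissible sets lie in a third one,
and Lemma \ref{consistent} shows that $t(T,c)$ is independent of $Y$.

We claim that it is also independent of $c\in T$. Let $c'\in T$ and
$g=\delta(c,c')$, and choose $Y$ so large that both $Y$ and $g^{-1}Y$ are
admissible. Every $\psi$ in the sum for $t(T,c)$ has $c'$ in its image, and
hence $\psi(g)=c'$. Thus $\psi'(w):=\psi(gw)$ occurs in the sum for $t(T,c')$
formed with $g^{-1}Y$. Conversely, every $\psi'$ in that sum satisfies
$\psi'(g^{-1})=c$, so the correspondence is bijective. It preserves the
weights, because left multiplication by $g$ permutes the walls. This proves
the claim, and we write $t(T)$ for $t(T,c)$.

Lemma \ref{consistent}, applied to the set $\{1\}$, gives
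$\sum_{T\ni c}t(T)=1$ for every $c\in F$. Whenever $t(T)>0$, there is by (B1)
an apartment $A$ with $A\cap F=T$. We choose one and give it the weight $t(T)$.
\end{proof}

\section{Eigenvalue estimates on buildings}\label{sec:buildings}

\subsection{From apartments to the building}

Let $X=S\times X_1\times\cdots\times X_k$ be as in Theorem \ref{product}, and
let $M=S\times M_1\times\cdots\times M_k$, where $M_j$ is the Euclidean or
hyperbolic space on which $X_j$ is modelled. By an apartment of $X$ we mean
the product of $S$ with one apartment from each $X_j$. It is isometric to $M$.

\begin{proposition}\label{transfer}
Let $\gamma\geq1$ and $\lambda\in\R$. If
\[
\tr(-\Delta-\lambda-V)_-^\gamma\leq L\int V_+^{\gamma+\frac d2}\,dx
\]
holds on $M$ for all $V$, then it holds on $X$ for all $V$ with the same
constant $L$.
\end{proposition}

\begin{proof}
Let $h$ be the form of $-\Delta-\lambda-V$ on $X$, and let $E$ be a
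finite-dimensional space of compactly supported Lipschitz functions. Let
$u_1,\dots,u_n$ be an orthonormal basis of eigenvectors of $h|_E$. For each
$j$ let $F_j$ be the finite set of chambers of $X_j$ which meet the projection
of the support of some $u_m$. Let $B$ be the product of $S$ with the unions
of these chambers. The supports then lie in the interior of $B$. We apply
Proposition \ref{cover} to each $F_j$ and multiply the weights. This gives
apartments $A_i$ of $X$ and numbers $t_i>0$ with
\begin{equation}\label{eq:unity}
\sum_it_i\,\chi_{A_i}=1\qquad\text{almost everywhere on }B .
\end{equation}

Let $H_i=-\Delta-\lambda-\chi_BV$ in $L_2(A_i)$, and let
$J_i:L_2(X)\to L_2(A_i)$ be the restriction, so that $\|J_i\|\leq1$. The
function $J_iu_m$ is Lipschitz with compact support and hence belongs to the
form domain of $H_i$. Denote its spectral measure with respect to $H_i$ by
$\mu_{i,m}$, and put $\mu_m=\sum_it_i\mu_{i,m}$. By \eqref{eq:unity},
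\[
\int d\mu_m=\|u_m\|^2=1,\qquad\int x\,d\mu_m(x)=h[u_m].
\]
Since $\gamma\geq1$, the function $x\mapsto x_-^\gamma$ is convex, and
Jensen's inequality gives
\[
\big(h[u_m]\big)_-^\gamma\leq\int x_-^\gamma\,d\mu_m(x)
=\sum_it_i\,\big\langle u_m,J_i^*(H_i)_-^\gamma J_iu_m\big\rangle .
\]
We sum over $m$. As the $u_m$ are orthonormal and $\|J_i\|\leq1$, we obtain
\begin{equation}\label{eq:jensen}
\tr(h|_E)_-^\gamma\leq\sum_it_i\tr\big(J_i^*(H_i)_-^\gamma J_i\big)
\leq\sum_it_i\tr\,(H_i)_-^\gamma .
\end{equation}
By the assumption and \eqref{eq:unity}, the right side is at most
\[
L\sum_it_i\int_{A_i\cap B}V^{\gamma+\frac d2}\,dx
=L\int_BV^{\gamma+\frac d2}\,dx .
\]
Taking the supremum over $E$ completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{building} and \ref{product}}

Inequality \eqref{eq:building} is Proposition \ref{transfer} with $M=\R^d$ and
$\lambda=0$. To see that the constant is optimal, let
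$E\subset C_0^\infty(\R^d)$ have finite dimension and let $V$ have compact
support. By \eqref{eq:minmax}, $L_{\gamma,d}$ is the supremum over such pairs
of the quotient of $\tr(h|_E)_-^\gamma$ and $\int V_+^{\gamma+d/2}dx$. This
quotient is invariant under translations and under the scaling
$u\mapsto u(\alpha\,\cdot)$, $V\mapsto\alpha^2V(\alpha\,\cdot)$. So we may
move all supports into the interior of one chamber of $X$. Hence the best
constant on $X$ is at least $L_{\gamma,d}$.

For \eqref{eq:bly} we repeat the proof of \eqref{eq:jensen} with functions
compactly supported in $\Omega$. Now $H_i=-\Delta_{\Omega_i}-\Lambda$, where
$\Omega_i$ is the intersection of $\Omega$, $A_i$ and the interior of $B$, and
$J_i$ is the restriction to $\Omega_i$. The Berezin--Li--Yau inequality in
$\R^d$ \cite{B,LY} states that
$\tr(H_i)_-^\gamma\leq L^\cl_{\gamma,d}|\Omega_i|\Lambda^{\gamma+d/2}$ for
$\gamma\geq1$. By \eqref{eq:unity} we have $\sum_it_i|\Omega_i|\leq|\Omega|$.
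This proves Theorem \ref{building}.

In the setting of Theorem \ref{product}, the space $M$ is a product of
solvable groups and hence is one itself. The quantity $|\tau|^2$ is additive
under products, so $\lambda_M=\lambda$. Theorem \ref{solvable} with $r=1$
gives the required inequality on $M$ with the constant
$R_{\gamma,1}L^\cl_{\gamma,d}$ for all $\gamma\geq1$. Proposition
\ref{transfer} carries it over to $X$. \qed

\end{document}
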